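\documentclass{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\game}{\mathcal{G}}
\newcommand{\attr}{\textup{Attr}}

\begin{document}

\title{Winning Cores Without Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of Vester's theorem that a player in a parity game has an empty winning core exactly when that player has an empty winning region. Follow any winning strategy, and keep appending segments dominated by the opponent. The process has to stop, and it stops in the winning core. The argument needs only the definition of a winning strategy. In particular, it uses neither memoryless determinacy nor the two characterizations of plays on which the original proof rests.
\end{abstract}

\section{Introduction}

Parity games are a basic tool in the theory of tree automata and the $\mu$-calculus \cite{EJ91}. The classical ways to solve them include recursion on the greatest color \cite{McN93,Zie98} and progress measures \cite{Jur00}. A quasi-polynomial algorithm was given in \cite{CJKLS17}, and recent preprints report polynomial bounds (see e.g.\ \cite{Com26}).

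Vester \cite{Ves16} introduced the \emph{winning core} of a player. From its states the player can win while also making sure that the greatest color seen after the initial state has the player's parity. The core contains the fatal attractors of \cite{HKP14}, although the player may be unable to keep the play inside it. Theorem~1 of \cite{Ves16} states that the core is empty if and only if the winning region is empty. This is what allows a parity game to be solved by computing cores repeatedly.

The proof in \cite{Ves16}, the only earlier one known to us, has three ingredients. The first is memoryless determinacy \cite{EJ91}. The second is a pair of characterizations of plays by infinite sequences of dominating segments \cite[Propositions 3 and 4]{Ves16}, which serve to locate a segment dominated by the opponent. The third is that gluing infinitely many such segments gives a losing play.

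The contribution of this note is to show that the third ingredient, which is Vester's idea and takes three sentences to prove, suffices by itself. We attach each segment to a \emph{history} instead of a state, so the strategy may use any amount of memory and no determinacy theorem is needed. We also accept \emph{every} segment dominated by the opponent, so nothing has to be located and both characterizations become unnecessary. The pattern of extending a finite sequence until no bad extension remains is an old one. It appears, for instance, in the locking sequence argument of Blum and Blum \cite{BB75}.

The state we find satisfies more than the theorem asks for: the player controls the greatest non-initial color of every finite prefix of the play. Up to conventions, this is what value zero means in Gazda and Willemse's interpretation of the least progress measure \cite{GW15}. We claim no novelty for this property, and we do not use progress measures.

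Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:dom} proves the gluing lemma. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:mem} is an independent supplement on Vester's theorem about memoryless strategies, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelim}

Two players, 0 and 1, move a token forever along the transitions of a colored graph. Each move is chosen by the owner of the current state.

\begin{definition}
A parity game $\game=(S,S_0,S_1,R,c)$ consists of a finite set $S$ of states, a partition of $S$ into the sets $S_0$ and $S_1$ owned by the two players, a transition relation $R\subseteq S\times S$ in which every state has a successor, and a coloring $c:S\to\{1,\dots,d\}$.
\end{definition}

A \emph{path} is a non-empty sequence $\rho=\rho_0\rho_1\dots$ of states in which consecutive states are related by $R$. Finite paths are \emph{histories} and infinite paths are \emph{plays}. Player $j$ \emph{wins} a play if the greatest color that occurs infinitely often in it is congruent to $j$ modulo 2. Deleting a finite prefix does not change this color, and hence does not change the winner.

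A \emph{strategy} $\sigma$ for player $j$ assigns to every history ending in $S_j$ a successor of its last state. It is \emph{memoryless} if this choice depends on the last state alone. A path $\rho$ is \emph{compatible} with $\sigma$ if $\rho_{i+1}=\sigma(\rho_0\dots\rho_i)$ at every non-final position $i$ with $\rho_i\in S_j$. The strategy is \emph{winning from} $s$ if player $j$ wins all plays from $s$ compatible with it. The \emph{winning region} $W_j(\game)$ consists of the states from which player $j$ has a winning strategy.

\section{Dominating sequences}
\label{sec:dom}

Following \cite{Ves16}, call a path $\rho$ with at least one transition \emph{$k$-dominating} if
$$\max_{i>0}c(\rho_i)\equiv k \pmod 2 .$$
The initial state is ignored. For example, a path with colors $6,2,3$ is 1-dominating. We need one fact about this notion, which is part of \cite[Proposition 3]{Ves16}.

\begin{lemma}
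\label{lem:glue}
Let $\rho$ be a play and let $0=i_0<i_1<\dots$ be infinitely many indices. If every segment $\rho_{i_\ell}\dots\rho_{i_{\ell+1}}$ is $k$-dominating, then player $k$ wins $\rho$.
\end{lemma}

\begin{proof}
Let $e$ be the greatest color occurring infinitely often in $\rho$. Infinitely many segments have a non-initial state of color $e$, while only finitely many contain a greater color. So $e$ is the greatest non-initial color of some segment, and $e\equiv k \pmod 2$.
\qed
\end{proof}

\section{Winning cores}

The \emph{winning core} $A_j(\game)$ consists of the states from which player $j$ has a strategy all of whose compatible plays are won by player $j$ and are $j$-dominating. This is the definition of \cite{Ves16}, where the conjunction of the two conditions is written $c(\rho)\in\Lambda_j$.

\subsection{Finding a state in the winning core}
\label{sec:main}

\begin{theorem}[Vester]
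\label{thm:main}
For every parity game $\game$ and each player $j$, we have $A_j(\game)=\emptyset$ if and only if $W_j(\game)=\emptyset$.
\end{theorem}

\begin{proof}
By definition $A_j(\game)\subseteq W_j(\game)$. It remains to find a state of $A_j(\game)$, given a strategy $\sigma$ for player $j$ that is winning from some state $s$.

Start with the history $s$. As long as it is possible, prolong the current history by a finite $(1-j)$-dominating path from its last state, in such a way that the whole history stays compatible with $\sigma$. This process stops. Otherwise it would build a play from $s$ that is compatible with $\sigma$ and, by Lemma~\ref{lem:glue}, won by player $1-j$.

Write the final history as $ht$, where $t$ is its last state and $h$ may be empty. Let $\tau$ be a strategy with $\tau(g)=\sigma(hg)$ for the histories $g$ that start in $t$ and end in $S_j$. Consider any play $\rho$ from $t$ compatible with $\tau$. Then $h\rho$ is a play from $s$ compatible with $\sigma$, so player $j$ wins $h\rho$, and therefore wins $\rho$. No finite prefix of $\rho$ is $(1-j)$-dominating, since it could have been used to prolong $ht$. The greatest non-initial color of $\rho$ is attained in a finite prefix, so $\rho$ is $j$-dominating. Hence $t\in A_j(\game)$.
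\qed
\end{proof}

\begin{remark}
The proof shows that under $\tau$ every prefix with at least one transition is $j$-dominating. Not every core state allows this. Take a cycle on two states $u$ and $v$ with $c(u)=2$ and $c(v)=1$. Both states belong to $A_0(\game)$, but the prefix $uv$ is 1-dominating. Started in $u$, the process traverses this prefix and stops in $v$.
\end{remark}

\begin{remark}
Vester also describes the core by requiring that each play split into infinitely many consecutive $j$-dominating segments. The plays $\rho$ above visibly do. Let $e$ be the greatest color occurring infinitely often in $\rho$, and cut $\rho$ at all non-initial occurrences of $e$ after which no greater color appears. The first segment is $j$-dominating because it is a prefix. Each later segment has greatest non-initial color $e$.
\end{remark}

\subsection{Memoryless strategies}
\label{sec:mem}

The strategy $\tau$ may use memory. A separate result \cite[Theorem 2]{Ves16} says that memory is never necessary. It is proved there by combining a transfer theorem of Gimbert and Zielonka \cite{GZ05} with an analysis of one-player games.

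\begin{theorem}[Vester]
\label{thm:mem}
In every parity game $\game$, each player $j$ has a single memoryless strategy such that every compatible play
\begin{itemize}
\item is won by player $j$ if it starts in $W_j(\game)$,
\item is won by player $j$ and is $j$-dominating if it starts in $A_j(\game)$,
\item is won by player $j$ or is $j$-dominating if it starts outside $A_{1-j}(\game)$.
\end{itemize}
\end{theorem}

This theorem can also be proved without outside results. Appendix~\ref{app:mem} does so by carrying the cores through the recursion of McNaughton and Zielonka \cite{McN93,Zie98}. The proof of Theorem~\ref{thm:main} makes no use of it.

\section{Concluding remarks}
\label{sec:concl}

A winning strategy cannot concede infinitely many consecutive segments dominated by the opponent, and a history after which it concedes none ends in the winning core. Theorem~\ref{thm:main} needs nothing else. Its proof never uses the finiteness of $S$, so it applies unchanged to infinite games with finitely many colors.

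\begin{thebibliography}{99}

\bibitem{BB75}
L.~Blum and M.~Blum.
Toward a mathematical theory of inductive inference.
\emph{Information and Control}, 28(2):125--155, 1975.

\bibitem{CJKLS17}
C.~S. Calude, S.~Jain, B.~Khoussainov, W.~Li, and F.~Stephan.
Deciding parity games in quasipolynomial time.
In \emph{STOC}, pages 252--263, 2017.

\bibitem{Com26}
C.~Comin.
Explicit strongly polynomial bounds for mean-payoff and parity games.
Preprint, arXiv:2612.09645, 2026.

\bibitem{EJ91}
E.~A. Emerson and C.~S. Jutla.
Tree automata, mu-calculus and determinacy.
In \emph{FOCS}, pages 368--377, 1991.

\bibitem{GW15}
M.~Gazda and T.~A.~C. Willemse.
Improvement in small progress measures.
In \emph{GandALF}, 2015. arXiv:1509.07207.

\bibitem{GZ05}
H.~Gimbert and W.~Zielonka.
Games where you can play optimally without any memory.
In \emph{CONCUR}, LNCS 3653, pages 428--442, 2005.

\bibitem{HKP14}
M.~Huth, J.~H.-P. Kuo, and N.~Piterman.
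Fatal attractors in parity games: Building blocks for partial solvers.
Preprint, arXiv:1405.0386, 2014.

\bibitem{Jur00}
M.~Jurdzi\'nski.
Small progress measures for solving parity games.
In \emph{STACS}, LNCS 1770, pages 290--301, 2000.

\bibitem{McN93}
R.~McNaughton.
Infinite games played on finite graphs.
\emph{Annals of Pure and Applied Logic}, 65(2):149--184, 1993.

\bibitem{Ves16}
S.~Vester.
Winning cores in parity games.
In \emph{LICS}, pages 662--671, 2016. Statements are numbered as in arXiv:1602.01963.

\bibitem{Zie98}
W.~Zielonka.
Infinite games on finitely coloured graphs with applications to automata on infinite trees.
\emph{Theoretical Computer Science}, 200(1--2):135--183, 1998.

\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:mem}}
\label{app:mem}

Give each transition the color of its target, so that the non-initial colors of a path are the colors of its transitions.

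We use attractors to a set $T\subseteq R$ of transitions. Build $\attr_k(\game,T)$ from the empty set by adding, for as long as possible, a state $s$ such that some transition from $s$ (if $s\in S_k$) or every transition from $s$ (if $s\in S_{1-k}$) lies in $T$ or leads to a state added earlier. Choosing such a transition at each added state of $S_k$ gives a memoryless \emph{attractor strategy}. Under it, a play from the attractor eventually takes a transition in $T$, and stays in the attractor until then.

The \emph{remainder} is obtained by deleting the attractor, its incident transitions, and $T$. In it, states of player $k$ keep all their outgoing transitions and states of player $1-k$ keep at least one. So the remainder is a parity game, possibly empty, that player $k$ cannot leave.

The way the cores pass to the smaller games below is a variant of \cite[Propositions 8 and 9]{Ves16}.

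\begin{proof}
We construct a partition $S=V_0\cup V_1$, sets $C_j\subseteq V_j$ and memoryless strategies $\sigma_j$ such that, for $j=0,1$, every play compatible with $\sigma_j$
\begin{itemize}
\item[(a)] stays in $V_j$ and is won by player $j$ if it starts in $V_j$,
\item[(b)] is $j$-dominating if it starts in $C_j$,
\item[(c)] is won by player $j$ or is $j$-dominating if it starts outside $C_{1-j}$.
\end{itemize}
This suffices. Indeed, (a) and (b) give $V_j\subseteq W_j(\game)$ and $C_j\subseteq A_j(\game)$. Playing $\sigma_{1-j}$ against an arbitrary strategy of player $j$ gives the reverse inclusions, by (a) and (c).

We use induction on the number of transitions, the empty game being trivial. Let $T$ be the set of transitions of greatest color. Assume that this color is even, exchanging the roles of the players otherwise. Let $U=\attr_0(\game,T)$, with remainder $\game'$, and let $V'_j,C'_j,\sigma'_j$ be given by induction. Let $\tau$ be the strategy of player 0 that follows the attractor strategy on $U$ and $\sigma'_0$ elsewhere. Then:
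\begin{itemize}
\item[$(*)$] A play compatible with $\tau$ either takes a transition in $T$, and so is 0-dominating, or is a play of $\game'$ compatible with $\sigma'_0$.
\end{itemize}

\emph{Case 1: $V'_1=\emptyset$.} Put $V_0=S$, $C_0=U\cup C'_0$ and $V_1=C_1=\emptyset$. Let $\sigma_0=\tau$ and let $\sigma_1$ be any memoryless extension of $\sigma'_1$.

A play compatible with $\tau$ either takes transitions in $T$ infinitely often or, by $(*)$, has a suffix in $\game'$ compatible with $\sigma'_0$. Player 0 wins it in both cases. This gives (a) and (c) for player 0, and (b) follows from $(*)$ and (b) in $\game'$. For player 1, (a) and (b) are vacuous. A play compatible with $\sigma_1$ that starts outside $C_0$ is a play of $\game'$, since player 0 cannot leave that game. It starts outside $C'_0$, so (c) is inherited.

\emph{Case 2: $V'_1\neq\emptyset$.} Since player 0 cannot leave $\game'$, the strategy $\sigma'_1$ satisfies (a) and (b) for $V'_1$ and $C'_1$ in $\game$ as well. Hence the set $T_1$ of transitions of $\game$ with target in $V'_1$ is non-empty, and $X=\attr_1(\game,T_1)$ contains $V'_1$. Let $\game''$ be the remainder, and let $V''_j,C''_j,\sigma''_j$ be given by induction. Put
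$$V_0=V''_0,\qquad C_0=C''_0,\qquad V_1=X\cup V''_1,\qquad C_1=C'_1 .$$

Let $\sigma_0$ follow $\sigma''_0$ on $V_0$ and $\tau$ elsewhere. Player 1 cannot leave $\game''$, so (a) and (b) are inherited from $\game''$. For (c), consider a compatible play starting outside $C'_1$. If it visits $V_0$, then player 0 wins it. If not, it is compatible with $\tau$, and we conclude by $(*)$ and (c) in $\game'$.

Let $\sigma_1$ follow $\sigma'_1$ on $V'_1$, the attractor strategy on $X\setminus V'_1$, and $\sigma''_1$ outside $X$. Property (b) is inherited from $\game'$. A compatible play that visits $X$ stays in $X$ from then on, reaches $V'_1$ and is won by player 1. As long as a compatible play avoids $X$, it is a path of $\game''$ compatible with $\sigma''_1$. So (a) and (c) follow from the same properties in $\game''$.
\qed
\end{proof}

\end{document}
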